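\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,url}
\usepackage[colorlinks=true]{hyperref}
\def\arXiv#1{\href{http://arxiv.org/abs/#1}{arXiv:#1}}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\bfk}{{\mathbf k}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
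\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Chiral graphene in arbitrary magnetic fields]{Gaps and Chern numbers of chiral twisted graphene in arbitrary magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the zero modes of the chiral model of twisted bilayer graphene in an arbitrary bounded magnetic field. At a magic angle of any multiplicity $m$, zero is isolated in the spectrum if and only if neither of the values $\pm2\pi m$ lies between the lower and the upper uniform mean flux per moir\'e cell. We compute the Chern number, the density of zero modes and, for constant fields, the order of the gap. Becker and Zhu treated magic angles with $m\le2$ in constant fields of rational flux. We also show that every multiplicity not divisible by three occurs. Our main structural result needs no periodicity. For $N$ layers with any bounded tunnelling potential, the field strengths at which the gap closes form at most $N$ intervals, across which the Chern number decreases strictly from $N$ to $-N$. The square of the gap is Lipschitz in the field strength, with optimal constant $2$.
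\end{abstract}

\maketitle

\section{Introduction}
\label{s:intr}

At certain twisting angles, called \emph{magic}, twisted bilayer graphene (TBG) has nearly flat bands \cite{BM11}. They host superconductivity \cite{C18} and, in a magnetic field, fractional Chern insulators \cite{X21}. Since the moir\'e cell is large, fields of the order of one flux quantum per cell are physically relevant, and one would like to know what they do to the flat bands. This question has a precise form in the \emph{chiral limit} \cite{TKV19,BEWZ22}, where the bands are exactly flat.

For $N$ layers in a perpendicular field with vector potential $A$, the chiral Hamiltonian is
\begin{equation}
\label{eq:operator}
H=\begin{pmatrix}0&\cD^*\\ \cD&0\end{pmatrix},\qquad \cD=2D_{\bar z}-A(z)+W(z),
\end{equation}
where the $N\times N$ matrix $W$ describes the tunnelling between the layers. TBG is the case
\begin{equation}
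\label{eq:TBG}
N=2,\qquad W(z)=\alpha\begin{pmatrix}0&U(z)\\U(-z)&0\end{pmatrix},
\end{equation}
with $\alpha$ proportional to the inverse twisting angle. We write $m$ for the multiplicity of $\alpha$ as a magic angle, with $m=0$ if $\alpha$ is not magic, and $B_0$ for the constant field with flux $2\pi$ per moir\'e cell.

Popov--Milekhin \cite{PM21} and Sheffer--Stern \cite{ShSt21} found that the flat bands of a simple magic angle survive in a constant field, and the latter describe a topological transition at $B_0$. The closest rigorous work is that of Becker and Zhu \cite[Theorems 3--5]{BZ}. For $m\le2$ and constant fields of rational flux they count the flat bands, find their Chern numbers, and show that the gap closes at $mB_0$. For $m=0$ they also allow irrational flux or an additional periodic vector potential. Related transitions in helical trilayer graphene were found in \cite{DGGM}.

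In this article we remove the restrictions on the multiplicity, the flux and the shape of the field. Let $b$ be any bounded field, and let $b^-\le b^+$ be its lower and upper uniform mean values, see \eqref{eq:means}. We prove for TBG that
\begin{equation}
\label{eq:criterion}
0\text{ is isolated in }\Spec H\quad\Longleftrightarrow\quad \{-mB_0,\,mB_0\}\cap[b^-,b^+]=\emptyset .
\end{equation}
For every constant field $B$, the Chern number $c$ of the zero modes and the gap $g$ around them satisfy
\begin{gather*}
c=-\sgn(B+mB_0)-\sgn(B-mB_0),\\
C^{-1}\big||B|-mB_0\big|\le g^2\le2\big||B|-mB_0\big| .
\end{gather*}
The periodicity of the tunnelling can be dropped as well. For every bounded $W$, which allows incommensurate multilayers and disorder, there are at most $N$ transitions as the field strength increases. Between them the Chern number is $N-2r$, where $r$ is the dimension of the space of values that the elements of $\ker\cD$ take at one point. All results concern the chiral limit, and for general non-periodic $W$ we have no formula for the position of the transitions.

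Several ingredients come from earlier work. The splitting of the non-magnetic model into line bundles of degrees $\pm m$ is due to Iugov and Nekrasov \cite{IN25}, and a triangular form for $m=1$ appears in \cite[Appendix C]{ShSt21}. Flat bands of general multiplicity at zero field are analysed in \cite{BHZ}. For one layer, the study of zero modes and sufficient conditions for a gap goes back to \cite{AC79,DN80}, see also \cite{RS06,BER}. Lipschitz continuity of the edges of open gaps is known for many magnetic operators \cite{Be94,Co10}. Our sharp estimate, which remains valid where the gap closes, uses averaged product trial functions in the manner of Lieb \cite{Li83}. The bound on the number of transitions is modelled on the Sacker--Sell theorem for linear differential systems \cite{SS78}.

The paper is organized in the following way:
\begin{itemize}
\item In Section \ref{sec:model}, we define the model, the gap and the Chern number.
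\item In Section \ref{sec:spectral}, we treat arbitrary bounded tunnelling. Theorem \ref{theo:lip} gives the sharp continuity of the gap and Theorem \ref{theo:critical} the structure of the transitions.
\item In Section \ref{sec:periodic}, we locate the transitions for periodic tunnelling, any number of layers and any bounded field (Theorem \ref{theo:periodic}).
\item In Section \ref{sec:TBG}, we specialize to TBG and prove that
\begin{itemize}
\item \eqref{eq:criterion} and the formulas following it hold (Theorem \ref{theo:TBG});
\item every multiplicity allowed by symmetry occurs (Theorem \ref{theo:mult});
\item weak disorder can close the gap on all of $[-mB_0,mB_0]$, but nowhere else (Theorem \ref{theo:disorder}).
\end{itemize}
\end{itemize}

\section{Introduction of the magnetic chiral model}
\label{sec:model}

\smallsection{Notation}
We use $D_{\bar z}=-i\partial_{\bar z}$ and $D_z=-i\partial_z$, so that $\frac{i}{2\pi z}$ is a fundamental solution of $2D_{\bar z}$. Lebesgue measure on $\CC$ is $dz$, the disc with centre $w$ and radius $R$ is $\DD(w,R)$, and $\langle z\rangle=(1+|z|^2)^{1/2}$. We put $f_-(z)=f(-z)$. The $n\times n$ nilpotent Jordan block with ones above the diagonal is $J_n$. Norms and kernels refer to $L^2(\CC)$ unless stated otherwise.

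\subsection{The Hamiltonian}
The following is our only standing assumption.

\begin{assumption}[Bounded coefficients]
\label{ass:bounded}
The tunnelling potential $W$ belongs to $L^\infty(\CC;\CC^{N\times N})$ and the magnetic field $b$ to $L^\infty(\CC;\RR)$.
\end{assumption}

Choose a real $\phi$ with $\Delta\phi=b$. Then $\phi\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and we set
\[
a_b:=e^{-\phi}\,2D_{\bar z}\,e^{\phi}=2D_{\bar z}-A,\qquad A=2i\partial_{\bar z}\phi .
\]
Different choices of $\phi$ are related by unitary gauge transformations. When a constant $B$ is added to $b$, we add $B|z|^2/4$ to $\phi$, and thus $iBz/2$ to $A$. For $v\in C_c^\infty$ we have
\begin{equation}
\label{eq:basic}
\|a_b^*v\|^2=\|a_bv\|^2+2\int b|v|^2\,dz,\qquad \overline{a_b^*v}=-a_{-b}\bar v .
\end{equation}
We study the family
\[
\cD_B:=a_{b+B}+W,\qquad B\in\RR,
\]
and write $H_B$ for the Hamiltonian \eqref{eq:operator}. Constant fields correspond to $b=0$.

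The operator $\cD_B$ and its formal adjoint are taken on their maximal domains, which lie in $H^1_{\rm loc}$ by ellipticity. Cutting off and mollifying shows that $C_c^\infty$ is a core for both. Hence $H_B$ is self-adjoint, and $f(H_B-i)^{-1}$ is compact for every bounded $f$ tending to zero at infinity. By \eqref{eq:basic}, complex conjugation turns $-\cD_B^*$ into $a_{-b-B}-W^T$, an operator of the same class. Every statement about $\cD_B$ therefore has a counterpart for $\cD_B^*$.

\subsection{Gap and Chern number}
For a non-zero, closed, densely defined operator $\cD$, let $g(\cD):=\inf(\Spec|\cD|\setminus\{0\})$. By the spectral theorem and the polar decomposition, $g(\cD)=g(\cD^*)$, and this is the best constant $g$ in each of the inequalities
\begin{align}
\|\cD u\|&\ge g\dist(u,\ker\cD), && u\in\Dom\cD,\label{eq:gap1}\\
\|\cD^*f\|&\ge g\|f\|, && f\in\Ran\cD\cap\Dom\cD^*.\label{eq:gap2}
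\end{align}
It is positive exactly when $\Ran\cD$ is closed. We define the \emph{gap} and the set of \emph{critical fields} by
\[
g(B):=g(\cD_B)=\inf\big(\Spec H_B\cap(0,\infty)\big),\qquad \Sigma:=\{B\in\RR:g(B)=0\}.
\]
Let $P_B$ and $Q_B$ be the orthogonal projections onto $\ker\cD_B$ and $\ker\cD_B^*$. These are the zero modes on the two sublattices.

Put $\tau(z)=z/\langle z\rangle$. If $P$ is an orthogonal projection such that $[P,\tau]$ and $\langle z\rangle^{-1}P$ are compact, its \emph{Chern number} is the Fredholm index
\[
c(P):=\ind\big(P\tau:\Ran P\to\Ran P\big).
\]
This is the standard extension of the Chern number of a Bloch bundle to non-periodic systems \cite{ASS94,BES94}. The lowest Landau level of a positive field has $c=-1$, as in \cite{BZ}. The Chern number of $\ker H_B$ is $c(P_B)+c(Q_B)$.

\subsection{Local structure of zero modes}
\begin{lemm}
\label{lemm:frames}
There are $\rho,C>0$, depending only on bounds for $\|W\|_\infty$ and $\|b+B\|_\infty$, with the following property. On each disc $\DD(w,\rho)$ there is a continuous invertible matrix function $F_w$ of class $H^1$ with
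\[
\cD_BF_w=0,\qquad F_w(w)=I,\qquad |F_w|+|F_w^{-1}|\le C .
\]
\end{lemm}
\begin{proof}
Let $\phi$ be the potential of $b+B$, and let $\phi_w$ be the logarithmic potential of the restriction of $b+B$ to $\DD(w,1)$. On this disc
\begin{equation}
\label{eq:localgauge}
\phi=\phi_w+\Re h_w,\qquad |\phi_w|+|\nabla\phi_w|\le C,
\end{equation}
with $h_w$ holomorphic. Thus $\cD_B=e^{i\Im h_w}(2D_{\bar z}+V)e^{-i\Im h_w}$ with $|V|\le C$. Choose $\rho\le\frac12$ with $C\rho\le\frac14$. The equation $F=I-\frac{i}{2\pi z}*(1_{\DD(w,\rho)}VF)$ is solved by a Neumann series, and $|F-I|\le\frac13$. We obtain $F_w$ by multiplying $e^{i\Im h_w}F$ on the right by the inverse of its value at $w$.
\end{proof}

On $\DD(w,\rho)$ we have $\cD_B=F_w\,2D_{\bar z}\,F_w^{-1}$. So $\cD_Bu=0$ means that $F_w^{-1}u$ is holomorphic, and $\cD_B^*v=0$ means that $v^*F_w$ is holomorphic. In particular such solutions are continuous, $v^*u$ is holomorphic, and
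\begin{equation}
\label{eq:pointwise}
|u(w)|\le C\|u\|_{L^2(\DD(w,\rho))}.
\end{equation}
If $u\in\ker\cD_B$ vanishes at $w$, then $u/(z-w)\in\ker\cD_B$. Since an integrable entire function vanishes, we also have
\begin{equation}
\label{eq:orth}
v(z)^*u(z)=0\qquad\text{for all }u\in\ker\cD_B,\ v\in\ker\cD_B^*,\ z\in\CC .
\end{equation}

\section{Spectral properties for arbitrary tunnelling}
\label{sec:spectral}

\subsection{Continuity of the gap}
For $t>0$ consider the coherent states
\begin{equation}
\label{eq:coherent}
e_w(z):=\sqrt{t/2\pi}\,\exp\big(-\tfrac t4(|z|^2-2z\bar w+|w|^2)\big).
\end{equation}
They satisfy $a_te_w=0$ and $a_t^*e_w=it(\bar z-\bar w)e_w$. The product rule gives
\begin{align}
\cD_{B+t}(e_wu)&=e_w\cD_Bu, & \cD_{B+t}^*(e_wf)&=e_w\big(\cD_B^*f+it(\bar z-\bar w)f\big),\label{eq:up}\\
\cD_B^*(\bar e_wv)&=\bar e_w\cD_{B+t}^*v, & \cD_B(\bar e_wf)&=\bar e_w\big(\cD_{B+t}f+it(z-w)f\big).\label{eq:down}
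\end{align}
Moreover $|e_w(z)|^2dw=\frac t{2\pi}e^{-t|z-w|^2/2}dw$ is a probability measure, under which $z-w$ has mean $0$ and $|z-w|^2$ has mean $2/t$.

\begin{theo}[Sharp continuity of the gap]
\label{theo:lip}
Under Assumption \ref{ass:bounded}, for all $B,B'\in\RR$,
\[
|g(B)^2-g(B')^2|\le2|B-B'| .
\]
In particular, $g(B)^2\le2\dist(B,\Sigma)$. The constant $2$ is optimal in both estimates.
\end{theo}
\begin{proof}
Let $t>0$ and $f\in\Ran\cD_B\cap\Dom\cD_B^*$. By \eqref{eq:up}, $e_wf\in\Ran\cD_{B+t}\cap\Dom\cD_{B+t}^*$. We apply \eqref{eq:gap2} to $e_wf$ and integrate in $w$:
\[
g(B+t)^2\|f\|^2\le\int\|\cD_{B+t}^*(e_wf)\|^2\,dw=\|\cD_B^*f\|^2+2t\|f\|^2 .
\]
Since $g(B)$ is the best constant in \eqref{eq:gap2}, we get $g(B)^2\ge g(B+t)^2-2t$. The same argument with \eqref{eq:down} and $f\in\Ran\cD_{B+t}^*\cap\Dom\cD_{B+t}$ gives $g(B+t)^2\ge g(B)^2-2t$. For $W=0$ and $b=0$ we have $g(B)^2=2|B|$, which shows optimality.
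\end{proof}

\subsection{Zero modes in the presence of a gap}
In this subsection $g(B)\ge g_0>0$, and we omit the index $B$. Constants depend only on $N$, $g_0$ and bounds for $\|W\|_\infty$ and $\|b+B\|_\infty$. Let $S$ be the bounded operator with $\cD S=1-Q$ and $PS=0$. We start with estimates of Combes--Thomas type \cite{CT73}.

\begin{lemm}
\label{lemm:CT}
If $\chi$ is a Lipschitz function, then $P$, $Q$ and $S$ preserve the domain of multiplication by $\chi$, and their commutators with $\chi$ have norm at most $C\|\nabla\chi\|_\infty$. The operators $[P,\tau]$ and $\langle z\rangle^{-1}P$ are compact, and $P$ has a continuous integral kernel with
\begin{equation}
\label{eq:decay}
|P(z,w)|\le Ce^{-\delta|z-w|},\qquad\delta=g_0/4 .
\end{equation}
The same holds for $Q$.
\end{lemm}
\begin{proof}
With $\mathcal R_\lambda=(H-\lambda)^{-1}$ and integrals over $|\lambda|=g_0/2$,
\[
\begin{pmatrix}P&0\\0&Q\end{pmatrix}=-\frac1{2\pi i}\oint\mathcal R_\lambda\,d\lambda,\qquad
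\begin{pmatrix}0&S\\S^*&0\end{pmatrix}=\frac1{2\pi i}\oint\mathcal R_\lambda\,\frac{d\lambda}\lambda .
\]
For real bounded $\chi$, the commutator $[H,\chi]$ is a matrix function of pointwise norm $|\nabla\chi|$, and $[\chi,\mathcal R_\lambda]=\mathcal R_\lambda[H,\chi]\mathcal R_\lambda$. This proves the commutator bounds, which extend to unbounded $\chi$ by truncation. The compactness claims follow because $\nabla\tau$ and $\langle z\rangle^{-1}$ tend to zero at infinity.

If $\|\nabla\chi\|_\infty\le\delta$, then $e^\chi He^{-\chi}=H-[H,\chi]$ has resolvent of norm at most $4/g_0$ on the contour. Hence $\|e^\chi Pe^{-\chi}\|\le2$. Taking for $\chi$ truncations of $\delta|\cdot-w|$ gives
\[
\|1_{\DD(z,\rho)}P1_{\DD(w,\rho)}\|\le Ce^{-\delta|z-w|}.
\]
By Lemma \ref{lemm:frames}, $\ker\cD$ has a continuous reproducing kernel $P(z,w)$. We obtain \eqref{eq:decay} by applying \eqref{eq:pointwise} in both variables.
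\end{proof}

The key objects are the spaces of values
\[
E(z):=\{u(z):u\in\ker\cD\},\qquad E'(z):=\{v(z):v\in\ker\cD^*\}.
\]
They are orthogonal by \eqref{eq:orth}. A gap forces them to be complementary. Let $\Pi(z)$ be the orthogonal projection of $\CC^N$ onto $E(z)$.

\begin{prop}
\label{prop:dichotomy}
Assume $g(B)\ge g_0>0$.
\begin{enumerate}
\item We have $E'(z)=E(z)^\perp$, and $r=r(B):=\dim E(z)$ is independent of $z$.
\item Each $\xi\in E(w)$ equals $u(w)$ for some $u\in\ker\cD$ with $\|u\|\le C|\xi|$. The same holds for $E'(w)$ and $\ker\cD^*$.
\item There is a bounded family $\widetilde\Pi(z)$ of projections onto $E(z)$, not necessarily orthogonal, such that $M:=[\cD,\widetilde\Pi]$ is a bounded matrix function with $M=\Pi M(1-\Pi)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\xi\perp E'(w)$. Take $\chi\in C_c^\infty(\DD(w,\rho))$ equal to $1$ on $\DD(w,\rho/2)$, with $|\chi|+|\nabla\chi|\le C$, and put
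\[
f:=\frac{2D_{\bar z}\chi}{z-w}\,F_w\xi .
\]
For $v\in\ker\cD^*$ the function $v^*F_w\xi$ is holomorphic, so the Cauchy--Pompeiu formula gives $\int v^*f\,dz=2\pi i\,v(w)^*\xi=0$. Thus $Qf=0$ and $\cD Sf=f$. By Lemma \ref{lemm:CT}, $\|(z-w)Sf\|\le C|\xi|$. Therefore
\[
u:=\chi F_w\xi-(z-w)Sf
\]
lies in $\ker\cD$ and $\|u\|\le C|\xi|$. Near $w$ we have $\cD Sf=0$, so $Sf$ is continuous there and $u(w)=\xi$. Together with \eqref{eq:orth} and complex conjugation, this proves $E=(E')^\perp$ and (2). The dimensions of $E(z)$ and $E'(z)$ are lower semicontinuous and add up to $N$. Hence they are constant, and $\Pi$ is continuous.

For (3), use (2) to choose a matrix function $Y_w=Y_w\Pi(w)$ with columns in $\ker\cD$, such that $Y_w(w)=\Pi(w)$ and $\|Y_w\|\le C$. Put $\widetilde F_w:=Y_w+F_w(1-\Pi(w))$. The matrix $F_w^{-1}\widetilde F_w$ is holomorphic and uniformly bounded on $\DD(w,\rho)$, and it equals $I$ at $w$. So it is within $\frac12$ of $I$ on a disc $\DD(w,\rho')$, with $\rho'$ independent of $w$. On this disc $\Pi_w:=\widetilde F_w\Pi(w)\widetilde F_w^{-1}$ is a uniformly bounded projection commuting with $\cD$. Its range has dimension $r$ and lies in $E(z)$, so it equals $E(z)$.

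Take a partition of unity $\chi_j$ subordinate to discs $\DD(w_j,\rho')$, with bounded overlap and bounded gradients, and set $\widetilde\Pi:=\sum_j\chi_j\Pi_{w_j}$. This matrix takes values in $E$ and is the identity on $E$. The matrix $M=\sum_j(2D_{\bar z}\chi_j)\Pi_{w_j}$ takes values in $E$, and it vanishes on $E$ because $\sum_j\chi_j=1$.
\end{proof}

\subsection{Critical fields and Chern numbers}
We can now describe the phase diagram. The computation of the Chern number uses that multiplication by $z$ preserves zero modes, a property called vortexability in \cite{LVP23}.

\begin{theo}[Critical fields]
\label{theo:critical}
Let Assumption \ref{ass:bounded} hold.
\begin{enumerate}
\item If $B\notin\Sigma$, then $0$ is an isolated eigenvalue of $H_B$ of infinite multiplicity, and
\[
c(P_B)=-r(B),\qquad c(Q_B)=N-r(B).
\]
\item The set $\Sigma$ is the union of at least one and at most $N$ disjoint compact intervals, possibly points. It is contained in
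\[
\big[-\operatorname{ess\,sup}b-\tfrac12\|W\|_\infty^2,\ -\operatorname{ess\,inf}b+\tfrac12\|W\|_\infty^2\big].
\]
\item The function $r$ is constant on each component of $\RR\setminus\Sigma$ and increases strictly from one component to the next. It is $0$ on the first component and $N$ on the last.
\end{enumerate}
Thus the Chern number $N-2r$ of $\ker H_B$ decreases from $N$ to $-N$, and it drops every time the gap closes and reopens.
\end{theo}
\begin{proof}
\emph{Step 1: the Chern numbers.} Let $B\notin\Sigma$ and $\mathcal K=\ker\cD$. Let $\mathcal K_1$ be the space of $u\in\mathcal K$ with $\langle z\rangle u\in L^2$, normed by $\|\langle z\rangle u\|$. Multiplication by $z$ maps $\mathcal K_1$ injectively onto $\{u\in\mathcal K:u(0)=0\}$. Hence $z:\mathcal K_1\to\mathcal K$ is Fredholm of index $-r$.

By Lemma \ref{lemm:CT}, $P\langle z\rangle P+(1-P)\langle z\rangle(1-P)$ is a bounded symmetric perturbation of $\langle z\rangle$. It is therefore self-adjoint on $\Dom\langle z\rangle$. It commutes with $P$ and is at least $1$, so $P\langle z\rangle:\mathcal K_1\to\mathcal K$ is an isomorphism. On $\mathcal K_1$ we have
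\[
z=(P\tau)(P\langle z\rangle)+P\tau(1-P)\langle z\rangle ,
\]
and the last term is compact from $\mathcal K_1$ to $\mathcal K$. Thus $c(P)=-r$. The same argument with $\bar z$ shows that $Q\bar\tau$ has index $-(N-r)$ on $\Ran Q$, so $c(Q)=N-r$. One of these two indices is non-zero, so $\ker H$ is infinite dimensional.

\emph{Step 2: large fields.} If $2(B+\operatorname{ess\,inf}b)>\|W\|_\infty^2$, then $\cD_B^*$ is bounded below by \eqref{eq:basic}. Hence $B\notin\Sigma$, $E'=0$ and $r=N$. Similarly, $B\notin\Sigma$ and $r=0$ if $2(B+\operatorname{ess\,sup}b)<-\|W\|_\infty^2$.

In the next two steps, $B$ and $B'=B+t$, with $t>0$, lie outside $\Sigma$. Since $e^{-t|z|^2/4}\ker\cD_B\subset\ker\cD_{B'}$, we have $E_B(z)\subset E_{B'}(z)$ and $r(B)\le r(B')$.

\emph{Step 3: $r$ is locally constant.} Suppose $r(B)<r(B')$, and choose a unit vector $\xi\in E_{B'}(0)\cap E_B(0)^\perp$. Proposition \ref{prop:dichotomy} gives $u\in\ker\cD_{B'}$ and $v\in\ker\cD_B^*$ with $u(0)=v(0)=\xi$ and $\|u\|\|v\|\le C$. The function $h=e^{t|z|^2/4}v^*u$ is entire, with $h(0)=1$. By subharmonicity of $|h|$,
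\[
\frac{4\pi}t\le\int|h|e^{-t|z|^2/4}\,dz\le\|u\|\|v\|\le C .
\]
By Theorem \ref{theo:lip}, $\RR\setminus\Sigma$ is open and $C$ is uniform on its compact subsets. So $t$ cannot be small.

\emph{Step 4: if $r(B)=r(B')$, then $[B,B']\cap\Sigma=\emptyset$.} Now $E_B=E_{B'}=:E$. Elements of $\ker\cD_B^*$ take values in $E^\perp$, and elements of $\ker\cD_{B'}$ take values in $E$. Hence \eqref{eq:gap1} gives
\[
\|\cD_B^*v\|\ge g(B)\|\Pi v\|,\qquad\|\cD_{B'}u\|\ge g(B')\|(1-\Pi)u\| .
\]
Let $B<B''<B'$ and $\cD=\cD_{B''}$. Apply the first inequality to $\bar e_wv$, with parameter $B''-B$ in \eqref{eq:coherent}, and the second to $e_wu$, with parameter $B'-B''$. Integrating the squares in $w$ and using \eqref{eq:up} and \eqref{eq:down}, we obtain
\begin{equation}
\label{eq:two}
\|\cD^*v\|\ge g(B)\|\Pi v\|,\qquad\|\cD u\|\ge g(B')\|(1-\Pi)u\|
\end{equation}
for $v\in\Dom\cD^*$ and $u\in\Dom\cD$.

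Take $\widetilde\Pi$ and $M$ from Proposition \ref{prop:dichotomy} for $\cD_B$. As $\cD-\cD_B$ is a scalar function, $[\cD,\widetilde\Pi]=M$ as well. Therefore
\[
\langle\cD u,v\rangle=\langle\widetilde\Pi\cD u,\Pi v\rangle+\langle M(1-\Pi)u,\Pi v\rangle+\langle(1-\widetilde\Pi)(1-\Pi)u,\cD^*v\rangle .
\]
By \eqref{eq:two}, each term is at most $C\|\cD u\|\|\cD^*v\|$ in modulus. For $v=\cD u\in\Dom\cD^*$ this gives $\|v\|\le C\|\cD^*v\|$, so $g(B'')>0$ by \eqref{eq:gap2}.

Steps 2--4 prove (3). In particular $\RR\setminus\Sigma$ has between $2$ and $N+1$ components, two of them unbounded, which proves (2).
\end{proof}

\section{Periodic tunnelling in a non-periodic field}
\label{sec:periodic}

\begin{assumption}[Periodic tunnelling]
\label{ass:periodic}
There are a lattice $\Gamma\subset\CC$ and a homomorphism $\varrho:\Gamma\to U(N)$ with $W(z+\gamma)=\varrho(\gamma)^{-1}W(z)\varrho(\gamma)$ for all $\gamma\in\Gamma$. We write
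\[
X:=\CC/\Gamma,\qquad B_0:=2\pi/|X| .
\]
\end{assumption}

The field $b$ remains an arbitrary bounded function. Its uniform mean values are
\begin{equation}
\label{eq:means}
b^-:=\liminf_{R\to\infty}\,\inf_w\frac1{\pi R^2}\int_{\DD(w,R)}b\,dz,\qquad b^+:=-(-b)^- .
\end{equation}

\subsection{A normal form}
Functions with $\varrho(\gamma)u(z+\gamma)=u(z)$ are the sections of a flat hermitian bundle over $X$. The frames of Lemma \ref{lemm:frames} for $2D_{\bar z}+W$ have holomorphic transition matrices. They make it a holomorphic bundle $\mathcal E$ of degree zero, with a continuous hermitian metric.

We use the following classification, due to Atiyah \cite{At57} and Oda \cite{Od71}. For each $n$ there is a unique indecomposable bundle $\mathcal F_n$ on $X$ of rank $n$ and degree $0$ having a non-zero holomorphic section. Every indecomposable bundle of rank $R$ and degree $d$ is isomorphic to $\varpi_*L\otimes\mathcal F_n$, where $n=\gcd(R,d)$, $\varpi:X'\to X$ is an unramified covering of degree $R/n$, and $L$ is a line bundle of degree $d/n$ on $X'$. The ratio $d/R$ is called the slope.

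\begin{prop}
\label{prop:normal}
Under Assumptions \ref{ass:bounded} and \ref{ass:periodic} there are integers $n_i\ge1$ with sum $N$, numbers $\mu_i$, and a continuous matrix function $G$, all depending only on $W$, such that $G$ and $G^{-1}$ are bounded and
\begin{equation}
\label{eq:normal}
G^{-1}\cD_BG=\bigoplus_i\big(a_{b+B+\mu_iB_0}+J_{n_i}\big).
\end{equation}
The $\mu_i$ are the slopes of the indecomposable summands of $\mathcal E$. In particular they are rational, with denominators at most $N$.
\end{prop}
\begin{proof}
The bundle $\mathcal F_n$ is given by $2D_{\bar z}+J_n$ on periodic functions. Indeed, the first basis vector is a holomorphic section. By Fourier expansion, every holomorphic endomorphism is a constant matrix commuting with $J_n$, so none is a non-trivial projection.

Consider a summand $\varpi_*L\otimes\mathcal F_n$ of $\mathcal E$ of slope $\mu$, and give $L$ a metric of constant curvature. The pull-back of $L$ to $\CC$ has a holomorphic frame of norm $e^{-\beta|z|^2/4}$, where $\beta=2\pi\deg L/|X'|=\mu B_0$. So it is isometrically isomorphic to the trivial bundle with the operator $a_\beta$. The pull-back of $\varpi_*L$ is an orthogonal sum of translates of this bundle, which have the same curvature. Hence the summand pulls back to a sum of copies of $a_\beta+J_n$.

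The resulting metric on $\mathcal E$ is equivalent to the original one, since $X$ is compact. This gives $G$ and \eqref{eq:normal} for zero magnetic field. The general case follows because the vector potential is scalar and commutes with $G$.
\end{proof}

By \eqref{eq:gap1}, conjugation by $G$ changes the gap at most by the factor
\[
\kappa:=\|G\|_\infty\|G^{-1}\|_\infty .
\]

\subsection{A single block}
To count zero modes we may replace $P$ by an oblique projection.

\begin{lemm}
\label{lemm:trace}
Let $g(B)>0$. Let $T(z,w)$ be a continuous matrix kernel with $|T(z,w)|\le Ce^{-\delta'|z-w|}$ for some $\delta'>0$. Assume that the columns of $T(\cdot,w)$ lie in $\ker\cD_B$ and that $Tu=u$ for $u\in\ker\cD_B$. Then, uniformly over discs $\Omega$ of radius $R\ge1$,
\[
\int_\Omega\tr P_B(z,z)\,dz=\int_\Omega\tr T(z,z)\,dz+\mathcal O(R).
\]
\end{lemm}
\begin{proof}
Since $TP_B=P_B$ and $P_BT=T$, the difference of the two integrals is
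\[
\iint\big(1_\Omega(z)-1_\Omega(w)\big)\tr\big(T(z,w)P_B(w,z)\big)\,dz\,dw .
\]
This is $\mathcal O(R)$ by the exponential decay of the kernels.
\end{proof}

\begin{prop}
\label{prop:block}
Let $b\in L^\infty(\CC;\RR)$ and $\cD=a_b+J_n$.
\begin{enumerate}
\item We have $g(\cD)>0$ if and only if $b^->0$ or $b^+<0$.
\item If $b^->0$, then $\cD$ is onto and, uniformly over discs $\Omega$ of radius $R\ge1$,
\begin{equation}
\label{eq:density}
\int_\Omega\tr P(z,z)\,dz=\frac n{2\pi}\int_\Omega b\,dz+\mathcal O(R).
\end{equation}
If $b^+<0$, the same holds with $\cD^*,Q,-b$ in place of $\cD,P,b$.
\item For constant fields $0<|t|\le1$, $g(a_t+J_n)$ is comparable to $|t|^{n/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $-J_n^T$ is unitarily equivalent to $J_n$, complex conjugation exchanges the two signs of the field. If $S_0$ is a bounded right inverse of $a_b$, then
\begin{equation}
\label{eq:rightinv}
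\sum_{j=0}^{n-1}(-J_n)^jS_0^{j+1}
\end{equation}
is a right inverse of $\cD$. Conversely, if $\cD$ is onto, its last row shows that $a_b$ is onto.

\emph{Sufficiency.} We average the weight, as in \cite{BO95}. Let $b^->0$, and let $\eta$ be the normalized indicator function of $\DD(0,R)$, with $R$ so large that $\inf(b*\eta)>0$. The function $\lambda=\frac1{2\pi}(\log|z|-\eta*\log|z|)$ is integrable and compactly supported, so $\phi-\phi*\eta=b*\lambda$ is bounded. Hence $a_b$ is similar to $a_{b*\eta}$, which is onto by \eqref{eq:basic}.

\emph{The density.} We prove \eqref{eq:density} assuming only that $a_b$ is onto. The projection onto $\ker a_b$ has kernel
\[
P_1(z,w)=e^{-\phi(z)}K(z,w)e^{-\phi(w)},
\]
with $K$ entire in $z$ and $\bar w$. It satisfies \eqref{eq:decay}, and Proposition \ref{prop:dichotomy}, with $r=N=1$, gives $P_1(w,w)\ge c_0>0$. Set
\[
\ell(z,w):=\frac{K(z,w)}{K(w,w)},\qquad k(z,w):=\frac{\partial_{\bar w}\ell(z,w)}{\pi(z-w)} .
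\]
The numerator of $k$ vanishes at $z=w$. So $k$ is entire in $z$, and
\begin{equation}
\label{eq:diag}
k(w,w)=\frac1\pi\partial_w\partial_{\bar w}\log K(w,w)=\frac{b(w)}{2\pi}+\frac1{4\pi}\Delta\log P_1(w,w).
\end{equation}
We claim that
\begin{equation}
\label{eq:kbound}
|\ell|+|\partial_{\bar w}\ell|+|k|\le Ce^{\phi(z)-\phi(w)-\delta|z-w|}.
\end{equation}
Fix $w_0$ and let $h=h_{w_0}$ be as in \eqref{eq:localgauge}. For $w,w'\in\DD(w_0,1)$ put
\[
K_1(z,w)=K(z,w)e^{-\overline{h(w)}},\qquad K_2(w',w)=e^{-h(w')}K_1(w',w).
\]
Then $|K_1|\le Ce^{\phi(z)-\delta|z-w_0|}$, $|K_2|\le C$ and $K_2(w,w)\ge1/C$. Since $\ell=e^{-h(w)}K_1(z,w)/K_2(w,w)$, Cauchy's estimates give \eqref{eq:kbound} for $\ell$ and $\partial_{\bar w}\ell$ at $w=w_0$. The bound for $k$ follows directly when $|z-w_0|\ge\frac12$. For the remaining $z$ it follows from the maximum principle for $e^{-h(z)}k(z,w_0)$.

Let $f$ be entire, with $fe^{-\phi}$ polynomially bounded. By \eqref{eq:kbound} we may apply the Cauchy--Pompeiu formula on $\CC$ to $w\mapsto\ell(z,w)f(w)$, which gives $f(z)=\int k(z,w)f(w)\,dw$. The solutions of $\cD u=0$ are $u=e^{-\phi}e^{-i\bar zJ_n/2}f$ with $f$ entire, and those in $L^2$ are bounded by \eqref{eq:pointwise}. As $e^{-i\bar zJ_n/2}$ is a polynomial in $\bar z$, the kernel
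\[
T(z,w):=e^{-\phi(z)}k(z,w)e^{\phi(w)}\,e^{-i(\bar z-\bar w)J_n/2}
\]
satisfies the hypotheses of Lemma \ref{lemm:trace}, and $\tr T(w,w)=nk(w,w)$.

Now integrate \eqref{eq:diag} against a cutoff which equals $1$ on $\Omega$, is supported within distance $1$ of $\Omega$, and is bounded in $C^2$. Since $\log P_1(w,w)$ is bounded, the last term contributes $\mathcal O(R)$. Since $k(w,w)$ and $b$ are bounded, replacing the cutoff by $1_\Omega$ costs $\mathcal O(R)$. This proves \eqref{eq:density}.

\emph{Necessity.} Let $g(\cD)>0$. By triangularity, $\ker\cD\ne0$ implies $\ker a_b\ne0$, and $\ker\cD^*\ne0$ implies $\ker a_b^*\ne0$. Non-zero scalar solutions have isolated zeros, so by \eqref{eq:orth} the two cannot both occur. Since the ranges are closed, $\cD$ or $\cD^*$ is onto. In the first case $a_b$ is onto, and \eqref{eq:density} for $n=1$ gives $b^-\ge2\pi c_0>0$. In the second case we get $b^+<0$.

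\emph{Constant fields.} For $0<t\le1$ the operator $a_t$ has a right inverse of norm $(2t)^{-1/2}$. So \eqref{eq:rightinv} gives $g(\cD)\ge t^{n/2}/C$. For the converse, take a unit vector $f\in\ker a_t$ and let $v$ have components $v_j=(-a_t^*)^{n-j}f$. Then $\|v\|\ge1$ and
\[
\|\cD^*v\|=\|(a_t^*)^nf\|=\sqrt{n!}\,(2t)^{n/2}.
\]
Since $\ker\cD^*=0$, this bounds $g(\cD)$ from above.
\end{proof}

\subsection{Location of the critical fields}
\begin{theo}[Periodic tunnelling]
\label{theo:periodic}
Let Assumptions \ref{ass:bounded} and \ref{ass:periodic} hold, and let $\mu_i,n_i$ be as in Proposition \ref{prop:normal}.
\begin{enumerate}
\item The set of critical fields is
\[
\Sigma=\bigcup_i\,[-\mu_iB_0-b^+,\,-\mu_iB_0-b^-].
\]
\item Let $B\notin\Sigma$ and $I=\{i:b^-+B+\mu_iB_0>0\}$. Then $r(B)=\sum_{i\in I}n_i$ and, uniformly over discs $\Omega$ of radius $R\ge1$,
\begin{align*}
\int_\Omega\tr P_B(z,z)\,dz&=\sum_{i\in I}\frac{n_i}{2\pi}\int_\Omega(b+B+\mu_iB_0)\,dz+\mathcal O(R),\\
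\int_\Omega\tr Q_B(z,z)\,dz&=-\sum_{i\notin I}\frac{n_i}{2\pi}\int_\Omega(b+B+\mu_iB_0)\,dz+\mathcal O(R).
\end{align*}
\item Let $b=0$ and $B_c\in\Sigma$. Near $B_c$, the gap $g(B)$ is comparable to $|B-B_c|^{n/2}$, where $n=\max\{n_i:\mu_iB_0=-B_c\}$.
\end{enumerate}
\end{theo}
\begin{proof}
Up to the factor $\kappa$, $g(B)$ is the smallest of the gaps of the blocks in \eqref{eq:normal}. Thus (1) and (3) follow from Proposition \ref{prop:block}.

Let $B\notin\Sigma$. The blocks with $i\in I$ are onto, so by Proposition \ref{prop:dichotomy} their zero modes take all values in $\CC^{n_i}$. The other blocks are injective. This gives $r(B)$. Let $P^0$ and $Q^0$ be the orthogonal projections onto the kernels of the right-hand side of \eqref{eq:normal} and of its adjoint. Lemma \ref{lemm:trace} applies to $T=GP^0G^{-1}$, and its counterpart for $\cD_B^*$ applies to $(G^*)^{-1}Q^0G^*$. These conjugations do not change the traces on the diagonal, so \eqref{eq:density} completes the proof.
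\end{proof}

\section{The chiral limit of twisted bilayer graphene}
\label{sec:TBG}

We use the conventions of \cite{BZ}. Let $\omega=e^{2\pi i/3}$, $\zeta_j=\frac{4\pi i}3\omega^j$ and $\Gamma=\zeta_1\ZZ\oplus\zeta_2\ZZ$, so that $B_0=3\sqrt3/(4\pi)$. For $\gamma=n_1\zeta_1+n_2\zeta_2$ put $\nu(\gamma):=e^{i\Im\gamma}=\bar\omega^{n_1+n_2}$. In \eqref{eq:TBG} we take $\alpha\in\CC$ and a real-analytic $U$ with
\begin{equation}
\label{eq:symmU}
U(z+\gamma)=\nu(\gamma)U(z),\qquad U(\omega z)=\omega U(z),\qquad U(\bar z)=\overline{U(z)} .
\end{equation}
Assumption \ref{ass:periodic} holds with $\varrho=\diag(\bar\nu,1)$. The multiplicity of $\alpha$ is
\[
m:=\min_{\bfk\in\CC}\dim\ker_{L^2(X;\mathcal E)}(2D_{\bar z}+W+\bfk),
\]
and $\alpha$ is magic if $m\ge1$.

\subsection{Flat bands at and away from magic angles}
Adding $\bfk$ to the operator tensors $\mathcal E$ with a line bundle of degree zero. These line bundles are parametrized bijectively by $\bfk$ modulo the dual lattice $\Gamma^*$. By the Riemann--Roch theorem, the Cauchy--Riemann operator of a line bundle of degree $d\ne0$ on a torus has kernel of dimension $\max(d,0)$ and cokernel of dimension $\max(-d,0)$. For $d=0$ both dimensions are $1$ if the bundle is trivial, and $0$ otherwise. For magic $\alpha$, the next lemma is the splitting described in \cite{IN25}.

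\begin{lemm}
\label{lemm:split}
We have $\mathcal E=L_+\oplus L_-$ with $\deg L_\pm=\pm m$. Consequently,
\begin{equation}
\label{eq:normalTBG}
G^{-1}\cD_BG=\diag(a_{b+B+mB_0},\,a_{b+B-mB_0}).
\end{equation}
\end{lemm}
\begin{proof}
If $\mathcal E$ were indecomposable, it would be $L\otimes\mathcal F_2$ with $\deg L=0$. Then $2D_{\bar z}+W+\bfk$ would have a kernel for only one $\bfk\in\CC/\Gamma^*$. But for every $\alpha$ it has a kernel at two distinct Dirac points, see \cite{TKV19,BEWZ22} and \cite[Proposition 2.1]{BHZ}. So $\mathcal E$ is a sum of line bundles of degrees $\pm d$ with $d\ge0$, and the Riemann--Roch theorem gives $d=m$.
\end{proof}

\begin{theo}[All multiplicities and all fields]
\label{theo:TBG}
Let $\alpha$ have multiplicity $m\ge0$, and put $\beta=mB_0$.
\begin{enumerate}
\item Let $H$ be the Hamiltonian with an arbitrary bounded field $b$. Then $0$ is isolated in $\Spec H$ if and only if $\{-\beta,\beta\}\cap[b^-,b^+]=\emptyset$. In that case
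\[
(c(P),c(Q))=\begin{cases}(-2,0),&\beta<b^-,\\(-1,1),&-\beta<b^-\le b^+<\beta,\\(0,2),&b^+<-\beta,\end{cases}
\]
and, uniformly over discs $\Omega$ of radius $R\ge1$,
\[
\int_\Omega\tr(P+Q)(z,z)\,dz=\frac1\pi\max\Big(\Big|\int_\Omega b\,dz\Big|,\ \beta|\Omega|\Big)+\mathcal O(R).
\]
\item For every constant field $B\in\RR$,
\[
\kappa^{-1}\sqrt{2\big||B|-\beta\big|}\le g(B)\le\sqrt{2\big||B|-\beta\big|},
\]
and $\ker H_B$ has Chern number $-\sgn(B+\beta)-\sgn(B-\beta)$, where $\sgn0=0$.
\item Let the field be the constant $B=\frac pqB_0$, with integers $p,q\ge1$, and let $\Gamma_{\rm mag}\subset\Gamma$ have index $q$. The magnetic Floquet operators $\cD_B+\bfk$ on $\CC/\Gamma_{\rm mag}$ satisfy
\begin{align*}
\dim\ker(\cD_B+\bfk)&=p+\max(p,mq)+\epsilon(\bfk),\\
\dim\ker(\cD_B+\bfk)^*&=\max(mq-p,0)+\epsilon(\bfk).
\end{align*}
Here $\epsilon=0$ if $p\ne mq$. If $p=mq$, then $\epsilon$ is the indicator function of one point $\bfk_*\in\CC/\Gamma_{\rm mag}^*$, and the first band above the flat bands is comparable to $|\bfk-\bfk_*|$ near $\bfk_*$.
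\end{enumerate}
\end{theo}
\begin{proof}
Part (1) follows from Lemma \ref{lemm:split} and Theorems \ref{theo:critical} and \ref{theo:periodic}, together with $|x+y|+|x-y|=2\max(|x|,|y|)$. In (2), the lower bound follows from \eqref{eq:normalTBG} and $g(a_t)=\sqrt{2|t|}$. The upper bound is Theorem \ref{theo:lip}.

It remains in (2) to find the Chern number at $B=\pm\beta$. If $\beta=0$, then $\ker H_0=0$ by \eqref{eq:normalTBG}. Let $B=\beta>0$. Then $Q_B=0$, and $\ker\cD_B$ is the range of $T=GP^0G^{-1}$, where $P^0$ projects onto $\ker a_{2\beta}\oplus0$. From $P_BT=T$ and $P_BT^*=P_B$ we get the Kerzman--Stein formula
\[
P_B=T(1+T-T^*)^{-1}.
\]
Since $G$ commutes with scalar functions, $[P_B,\tau]$ and $\langle z\rangle^{-1}P_B$ are compact. On $\ker\cD_B$ the difference $P_B\tau-T\tau=P_B(1-T)\tau T$ is compact, and $T\tau$ is similar to $P^0\tau$ on $\Ran P^0$. Hence $c(P_B)=c(P^0)=-1$. The case $B=-\beta$ is the same argument for $\cD_B^*$.

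In (3), $\cD_B+\bfk$ is the Cauchy--Riemann operator of the pull-back of $\mathcal E$ to $\CC/\Gamma_{\rm mag}$, tensored with the magnetic line bundle of degree $p$ and with the degree zero bundle given by $\bfk$. This is a sum of line bundles of degrees $p\pm mq$, so the Riemann--Roch theorem gives the dimensions. If $p=mq$, the second summand is trivial for exactly one $\bfk_*$. Give both summands metrics of constant curvature and make them orthogonal. For $\bfk\ne\bfk_*$ near $\bfk_*$, the least positive singular value is then $|\bfk-\bfk_*|$. Returning to the original metric changes it by a factor bounded independently of $\bfk$.
\end{proof}

\begin{rem}
For $m=0,1,2$, part (3) recovers the band counts of \cite[Theorems 3--5]{BZ}. At the critical field $B=mB_0>0$ we find the Chern number $-1$. This differs from the value $-2$ in \cite[Theorems 4(2) and 5(2)]{BZ}, which is deduced there by continuity in $\alpha$. At that field only one of the two summands in \eqref{eq:normalTBG} has a flat band, and the projection onto $\ker H_B$ is not norm continuous in $\alpha$.
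\end{rem}

\begin{rem}
At $B=0$, part (2) bounds the gap above the flat bands by $\sqrt{2mB_0}$, whatever the potential. Compare the sum rule bound for Chern insulators in \cite{OF24}.
\end{rem}

\subsection{Magic angles of higher multiplicity}
The multiplicity of a magic angle is never divisible by three, see \cite{IN25} and \cite[Theorem 2]{BHZ}. Degenerate magic angles exist by \cite[Theorem 3]{BHZ}, and \cite{IN25} counts the parameters needed to reach $m\ge4$. We show that there is no other restriction, so that Theorem \ref{theo:TBG} describes infinitely many different phase diagrams.

\begin{theo}[Existence of all multiplicities]
\label{theo:mult}
For every $m\ge1$ not divisible by $3$ there is a trigonometric polynomial $U$ satisfying \eqref{eq:symmU} for which $\alpha=1$ is magic of multiplicity $m$.
\end{theo}
\begin{proof}
Appendix \ref{sec:special} provides a point $s$ with $2s\notin\Gamma$ and an entire function $\vartheta$ with simple zeros exactly at $s+\Gamma$. It satisfies $\vartheta(\omega z)=\vartheta(z)$ and $\vartheta(\bar z)=\overline{\vartheta(z)}$. The function $y:=|\vartheta|^2e^{-B_0|z|^2/2}$ is $\Gamma$-periodic, and $\Theta:=(\vartheta_-/\vartheta)^m$ satisfies $\Theta(z+\gamma)=\nu(\gamma)\Theta(z)$.

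It suffices to find $U$ and $\psi$ such that $\vartheta^m\psi$ is periodic, $\psi$ and $\psi_-$ have no common zero, and
\begin{equation}
\label{eq:Psi}
\Psi(U,\psi):=2\partial_{\bar z}\psi-U\psi_-=0 .
\end{equation}
Indeed, \eqref{eq:Psi} and its reflection under $z\mapsto-z$ show that $\vartheta_-^m\,(\psi,i\psi_-)^T$ is a holomorphic section of $\mathcal E$. It has exactly $m$ zeros, counted with multiplicity, so it spans a line subbundle of degree $m$. Such a subbundle has no non-zero holomorphic map to $L_-$, so it equals $L_+$.

\emph{A real-analytic solution.} Put
\[
\chi:=\frac{y^m}{y^m+y_-^{m+1}},\qquad\psi:=\frac\chi{\vartheta^m},\qquad U:=\frac{2\partial_{\bar z}\psi}{\psi_-}=2\Theta\,\frac{\partial_{\bar z}\chi}{\chi_-}.
\]
The function $\psi$ is $\bar\vartheta^m$ times a positive real-analytic function. So $\psi$ vanishes only on $s+\Gamma$, and $\psi_-$ only on $-s+\Gamma$. Near $-s+\Gamma$, the function $1-\chi$ is a real-analytic multiple of $\bar\vartheta_-^{m+1}$. Hence $\partial_{\bar z}\psi$ is a real-analytic multiple of $\bar\vartheta_-^m$ there, and $U$ is real-analytic on $\CC$. The function $\chi$ is real, periodic, and invariant under $z\mapsto\omega z$ and $z\mapsto\bar z$. The last formula for $U$ therefore gives \eqref{eq:symmU}.

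\emph{A trigonometric polynomial.} Let $\mathcal U$ be the real Banach space of continuous functions satisfying \eqref{eq:symmU}. Trigonometric polynomials are dense in it, by averaging over the rotations and the reflection. For $j=0,1$, let $\mathcal X_j$ be the real Banach space of $f\in W^{1-j,4}_{\rm loc}$ such that $\vartheta^mf$ is periodic, $f(\omega z)=\omega^jf(z)$ and $f(\bar z)=\overline{f(z)}$. Then $\Psi:\mathcal U\times\mathcal X_0\to\mathcal X_1$ is smooth.

The operator $\partial_{\bar z}:\mathcal X_0\to\mathcal X_1$ is Fredholm, since it is an equivariant elliptic operator on a line bundle over $X$, restricted to the vectors fixed by a finite group. So the derivative of $\Psi$ in its second variable is Fredholm. Continuous elements of $\mathcal X_1$ vanishing near $-s+\Gamma$ are dense in $\mathcal X_1$ and belong to $\mathcal U\psi_-$. Hence there is a finite dimensional space $\mathcal V\subset\mathcal U$ of trigonometric polynomials such that the derivative of $\Psi$ at $(U,\psi)$ maps $\mathcal V\times\mathcal X_0$ onto $\mathcal X_1$, with finite dimensional kernel.

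Let $U'\in\mathcal U$ be a trigonometric polynomial close to $U$. By the implicit function theorem, $\Psi(U'+V,\psi')=0$ for some $V\in\mathcal V$ and some $\psi'$ close to $\psi$. Since $W^{1,4}$ embeds into the continuous functions, $\psi'$ and $\psi'_-$ have no common zero. Thus $U'+V$ is the required potential.
\end{proof}

We do not know whether $m\ge4$ occurs for the Bistritzer--MacDonald potential itself.

\subsection{Disordered tunnelling}
Magic angles are unstable under perturbations of the tunnelling, see \cite{BOV} for the random case. The bound $mB_0$ on the critical fields nevertheless holds exactly under weak disorder. The next theorem also shows that the intervals in Theorem \ref{theo:critical} need not be points, even for constant fields.

\begin{theo}[Weak disorder]
\label{theo:disorder}
Let $W_*$ be the potential \eqref{eq:TBG} at a magic angle $\alpha_*$ of multiplicity $m$. Let $\beta=mB_0$ and $b=0$. There is $\epsilon>0$ such that the following holds whenever $\|W-W_*\|_\infty\le\epsilon$.
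\begin{enumerate}
\item We have $\Sigma\subset[-\beta,\beta]$, and $\ker H_B$ has Chern number $-2\sgn B$ for $|B|>\beta$.
\item Suppose that $W$ has the form \eqref{eq:TBG} with a measurable function $\alpha(z)$. Suppose that $\alpha(z)=\alpha_*$ on some discs of arbitrarily large radius, and that $\alpha(z)$ equals a fixed non-magic value on other discs of arbitrarily large radius. Then $\Sigma=[-\beta,\beta]$.
\end{enumerate}
\end{theo}

The condition on discs holds almost surely if the two values are assigned to the moir\'e cells by independent coin tosses.

\begin{proof}
We first show that $a_t+V$ is onto for every $t>0$ and every bounded scalar function $V$. Let $\eta_R=R^{-2}\eta(\cdot/R)$, where $\eta\in C_c^\infty$ is radial with integral $1$, and put $V_R=V*\eta_R$. The kernel $\frac i{2\pi z}-\eta_R*\frac i{2\pi z}$ is integrable and compactly supported. Its convolution $h$ with $V$ is therefore bounded, and $e^h(a_t+V)e^{-h}=a_t+V_R$. We have
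\[
[a_t+V_R,(a_t+V_R)^*]=2t+\mathcal O(1/R).
\]
So $(a_t+V_R)^*$ is bounded below for large $R$, which proves the claim.

Let $G$ be as in \eqref{eq:normalTBG} for $W_*$. Then
\[
G^{-1}\cD_BG=\diag(a_{B+\beta},a_{B-\beta})+(V_{jk}),\qquad\|V_{jk}\|_\infty\le\kappa\epsilon .
\]
For a scalar function $x$, let $Y=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. The upper right entry of $Y^{-1}G^{-1}\cD_BGY$ vanishes if
\begin{equation}
\label{eq:riccati}
a_{2\beta}x=V_{21}x^2+(V_{22}-V_{11})x-V_{12}.
\end{equation}
With $t=2\beta$ in \eqref{eq:coherent}, the kernel $\frac i{2\pi(z-w)}\frac{e_w(z)}{e_w(w)}$ defines a right inverse of $a_{2\beta}$ which is bounded on $L^\infty$. For small $\epsilon$, the contraction principle gives a bounded solution $x$ of \eqref{eq:riccati}. Thus, for all $B$, the operator $\cD_B$ is similar to a triangular operator. Its off-diagonal entry is bounded, and its diagonal entries are $a_{B\pm\beta}$ plus bounded functions. By the first paragraph $\cD_B$ is onto for $B>\beta$, and likewise $\cD_B^*$ is onto for $B<-\beta$. With Theorem \ref{theo:critical} this proves (1).

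For (2), consider either of the two periodic Hamiltonians. Magnetic lattice translations move its compactly supported approximate eigenfunctions into discs on which it agrees with $H_B$. So its spectrum is contained in $\Spec H_B$, and Theorem \ref{theo:TBG} gives $\{-\beta,0,\beta\}\subset\Sigma$. Since $W$ is traceless, the anti-unitary map $(u_1,u_2)\mapsto(\bar u_2,-\bar u_1)$ conjugates $\cD_B^*$ to $-\cD_{-B}$. Hence $\Sigma=-\Sigma$. If $\Sigma$ missed a point of $[-\beta,\beta]$, it would have at least three components, contradicting Theorem \ref{theo:critical} for $N=2$.
\end{proof}

\begin{appendix}
\section{Special functions}
\label{sec:special}
Let $\sigma$ be the Weierstra{\ss} sigma function of $\Gamma$. It has simple zeros exactly on $\Gamma$, and $\sigma(\bar z)=\overline{\sigma(z)}$. Since $\omega\Gamma=\Gamma$, its quasi-period is a multiple of $\bar\gamma$, and Legendre's relation identifies it as $\pi\bar\gamma/|X|=B_0\bar\gamma/2$. Thus
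\[
\sigma(z+\gamma)=j_\gamma(z)\sigma(z),\qquad j_\gamma(z):=\pm e^{\frac{B_0}2\bar\gamma(z+\gamma/2)},
\]
with the plus sign exactly when $\gamma\in2\Gamma$.

Given $m$ not divisible by $3$, choose $\varsigma\in\{1,-1\}$ with $\varsigma m\equiv1\pmod3$, and put
\[
s:=\frac\varsigma{B_0}=\varsigma\,\frac{\zeta_2-\zeta_1}3,\qquad\vartheta(z):=e^{\varsigma z/2}\sigma(z-s).
\]
Then $2s\notin\Gamma$ and $\omega s-s=-\varsigma\zeta_2\in\Gamma$. Since $s$ is real, $\vartheta(\bar z)=\overline{\vartheta(z)}$. The transformation law of $\sigma$ gives
\[
\vartheta(z+\gamma)=\nu(\gamma)^{\varsigma}j_\gamma(z)\vartheta(z),\qquad\vartheta_-(z+\gamma)=\nu(\gamma)^{-\varsigma}j_\gamma(z)\vartheta_-(z).
\]
Hence $|\vartheta|^2e^{-B_0|z|^2/2}$ is periodic. As $\nu^3=1$, the function $(\vartheta_-/\vartheta)^m$ has multiplier $\nu^{-2\varsigma m}=\nu$. Finally, $\nu(\omega\gamma)=\nu(\gamma)$ and $j_{\omega\gamma}(\omega z)=j_\gamma(z)$. So $\vartheta(\omega z)/\vartheta(z)$ is entire and periodic. It equals $1$ at $z=0$, and therefore $\vartheta(\omega z)=\vartheta(z)$.
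\end{appendix}

\begin{thebibliography}{BEWZ22}

\bibitem[AC79]{AC79} Y.~Aharonov and A.~Casher, \emph{Ground state of a spin-1/2 charged particle in a two-dimensional magnetic field}, Phys. Rev. A \textbf{19} (1979), 2461--2462.

\bibitem[At57]{At57} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[ASS94]{ASS94} J.~Avron, R.~Seiler and B.~Simon, \emph{Charge deficiency, charge transport and comparison of dimensions}, Comm. Math. Phys. \textbf{159} (1994), 399--422.

\bibitem[BEWZ22]{BEWZ22} S.~Becker, M.~Embree, J.~Wittsten and M.~Zworski, \emph{Mathematics of magic angles in a model of twisted bilayer graphene}, Probab. Math. Phys. \textbf{3} (2022), 69--103.

\bibitem[BHZ23]{BHZ} S.~Becker, T.~Humbert and M.~Zworski, \emph{Degenerate flat bands in twisted bilayer graphene}, \arXiv{2306.02909}.

\bibitem[BOV23]{BOV} S.~Becker, I.~Oltman and M.~Vogel, \emph{Magic angle (in)stability and mobility edges in disordered Chern insulators}, \arXiv{2309.02701}.

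\bibitem[BZ24]{BZ} S.~Becker and X.~Zhu, \emph{Spectral theory of twisted bilayer graphene in a magnetic field}, \arXiv{2401.02250}.

\bibitem[Be94]{Be94} J.~Bellissard, \emph{Lipshitz continuity of gap boundaries for Hofstadter-like spectra}, Comm. Math. Phys. \textbf{160} (1994), 599--613.

\bibitem[BES94]{BES94} J.~Bellissard, A.~van Elst and H.~Schulz-Baldes, \emph{The noncommutative geometry of the quantum Hall effect}, J. Math. Phys. \textbf{35} (1994), 5373--5451.

\bibitem[BO95]{BO95} B.~Berndtsson and J.~Ortega-Cerd\`a, \emph{On interpolation and sampling in Hilbert spaces of analytic functions}, J. Reine Angew. Math. \textbf{464} (1995), 109--128.

\bibitem[BM11]{BM11} R.~Bistritzer and A.~H.~MacDonald, \emph{Moir\'e bands in twisted double-layer graphene}, Proc. Natl. Acad. Sci. USA \textbf{108} (2011), 12233--12237.

\bibitem[BER18]{BER} J.-F.~Bony, N.~Espinoza and G.~Raikov, \emph{Spectral properties of 2D Pauli operators with almost periodic electromagnetic fields}, \arXiv{1801.01346}.

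\bibitem[C18]{C18} Y.~Cao et al., \emph{Unconventional superconductivity in magic-angle graphene superlattices}, Nature \textbf{556} (2018), 43--50.

\bibitem[CT73]{CT73} J.~M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem[Co10]{Co10} H.~D.~Cornean, \emph{On the Lipschitz continuity of spectral bands of Harper-like and magnetic Schr\"odinger operators}, \arXiv{0912.0153}.

\bibitem[DGGM24]{DGGM} A.~Datta, D.~Guerci, M.~O.~Goerbig and C.~Mora, \emph{Helical trilayer graphene in magnetic field: Chern mosaic and higher Chern number ideal flat bands}, \arXiv{2404.15452}.

\bibitem[DN80]{DN80} B.~A.~Dubrovin and S.~P.~Novikov, \emph{Ground states in a periodic field. Magnetic Bloch functions and vector bundles}, Soviet Math. Dokl. \textbf{22} (1980), 240--244.

\bibitem[IN25]{IN25} V.~Iugov and N.~Nekrasov, \emph{Yang-Mills flows for multilayered graphene}, \arXiv{2504.19097}.

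\bibitem[LVP23]{LVP23} P.~J.~Ledwith, A.~Vishwanath and D.~E.~Parker, \emph{Vortexability: a unifying criterion for ideal fractional Chern insulators}, Phys. Rev. B \textbf{108} (2023), 205144.

\bibitem[Li83]{Li83} E.~H.~Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. \textbf{74} (1983), 441--448.

\bibitem[Od71]{Od71} T.~Oda, \emph{Vector bundles on an elliptic curve}, Nagoya Math. J. \textbf{43} (1971), 41--72.

\bibitem[OF24]{OF24} Y.~Onishi and L.~Fu, \emph{Fundamental bound on topological gap}, Phys. Rev. X \textbf{14} (2024), 011052.

\bibitem[PM21]{PM21} F.~K.~Popov and A.~Milekhin, \emph{Hidden wave function of twisted bilayer graphene: the flat band as a Landau level}, Phys. Rev. B \textbf{103} (2021), 155150.

\bibitem[RS05]{RS06} G.~Rozenblum and N.~Shirokov, \emph{Infiniteness of zero modes for the Pauli operator with singular magnetic field}, \arXiv{math-ph/0501059}.

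\bibitem[SS78]{SS78} R.~J.~Sacker and G.~R.~Sell, \emph{A spectral theory for linear differential systems}, J. Differential Equations \textbf{27} (1978), 320--358.

\bibitem[ShSt21]{ShSt21} Y.~Sheffer and A.~Stern, \emph{Chiral magic-angle twisted bilayer graphene in a magnetic field: Landau level correspondence, exact wavefunctions and fractional Chern insulators}, \arXiv{2106.10650}.

\bibitem[TKV19]{TKV19} G.~Tarnopolsky, A.~J.~Kruchkov and A.~Vishwanath, \emph{Origin of magic angles in twisted bilayer graphene}, Phys. Rev. Lett. \textbf{122} (2019), 106405.

\bibitem[X21]{X21} Y.~Xie et al., \emph{Fractional Chern insulators in magic-angle twisted bilayer graphene}, Nature \textbf{600} (2021), 439--443.

\end{thebibliography}

\end{document}
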